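# A short proof of Radobolja's theorems on W(2,2)-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Radobolja's structure theorem for Verma modules over $W(2,2)$, and of his irreducibility criterion for tensor products with intermediate series modules. We filter the Verma module by the number of $L$'s minus the number of $W$'s. Every submodule then degenerates to an ideal generated by monomials in two variables, and the generators and bases can be read off. The existence of subsingular vectors, which Radobolja conjectured, takes one more paragraph.

## 1. Statements and background

The complex Lie algebra $\mathfrak g=W(2,2)$ has basis $L_n,W_n$ $(n\in\mathbb Z)$, $C_L,C_W$. The elements $C_L,C_W$ are central, $[W_n,W_m]=0$, and
$$[L_n,L_m]=(n-m)L_{n+m}+\delta_{n,-m}\tfrac{n^3-n}{12}C_L,\qquad [L_n,W_m]=(n-m)W_{n+m}+\delta_{n,-m}\tfrac{n^3-n}{12}C_W .$$
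Let $\mathfrak g_\pm$ be the span of the $L_n,W_n$ with $\pm n>0$.

Let $V=V(h,h_W)$ be the Verma module generated by a vector $v$ with $\mathfrak g_+v=0$, on which $L_0,W_0,C_L,C_W$ act by $h,h_W,c_L,c_W$. The setting of [R] is $c_L=c_W=c$. The *PBW vectors*
$$W_{-m_s}\cdots W_{-m_1}L_{-n_t}\cdots L_{-n_1}v,\qquad m_s\ge\dots\ge m_1\ge1,\quad n_t\ge\dots\ge n_1\ge1, \tag{1}$$
form a basis of $V$. The *level* of (1) is $\sum m_i+\sum n_i$. A subscript $k$ on a subspace of $V$ denotes its part of level $k$. We use the following notation.

- $\mathcal W$ is the span of the vectors (1) with $t=0$.
- For $w\ne0$, $\overline w$ is the part of $w$ with the fewest factors $W$ in the basis (1).
- $J$ is the maximal submodule of $V$, and $M=V/J$.

Put
$$\gamma_n=n\Big(2h_W+\frac{n^2-1}{12}c_W\Big),\qquad h_{p,r}=\frac{1-p^2}{24}c_L+\frac{(13p+1)(p-1)}{12}+\frac{(1-r)p}{2}.$$
If $c_L=c_W$ and $\gamma_p=0$, the first term of $h_{p,r}$ equals $h_W$, as in [R].

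We assume throughout that $(c_W,h_W)\neq(0,0)$, so that $\gamma_p=0$ for at most one $p\geq1$. This assumption is tacit in [R], and both theorems are false without it (Section 6).

A *singular vector* is a common eigenvector of $L_0,W_0$ killed by $\mathfrak g_+$.

**Theorem A.** *Suppose $\gamma_p=0$ for some integer $p\ge1$.*

(a) *There is a singular vector $u'\in\mathcal W_p$ with $\overline{u'}=W_{-p}v$. The submodule $J'=U(\mathfrak g)u'$ is isomorphic to $V(h+p,h_W)$. The PBW vectors with no factor $W_{-p}$ give a basis of $V/J'$.*

(b) *If $h\neq h_{p,r}$ for all integers $r\ge1$, then $J=J'$.*

(c) *If $h=h_{p,r}$ for an integer $r\geq1$, there is $u\in V_{rp}$ with $\overline u=L_{-p}^rv$ which is subsingular, meaning that its image in $V/J'$ is singular. Moreover $J=U(\mathfrak g_-)u+U(\mathfrak g_-)u'$. The PBW vectors with no factor $W_{-p}$ and fewer than $r$ factors $L_{-p}$ give a basis of $M$.*

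Call $V$ *atypical* if $\gamma_p=0$ and $h=h_{p,r}$ for some integers $p,r\ge1$. By Theorem A, this holds exactly when $V$ has a subsingular vector $u$ with $\overline u=L_{-p}^rv$.

The intermediate series module $V_{\alpha,\beta}$ has basis $v_m$ $(m\in\mathbb Z)$, with
$$L_kv_m=-(m+\alpha+\beta+k\beta)v_{m+k},$$
and $W_k,C_L,C_W$ act by zero. Up to isomorphism it depends on $\alpha$ only modulo $\mathbb Z$, so we take $\alpha=0$ when $\alpha\in\mathbb Z$. Put $V'_{0,0}=V_{0,0}/\mathbb Cv_0$ and $V'_{0,1}=\bigoplus_{m\ne-1}\mathbb Cv_m\subset V_{0,1}$. In all other cases put $V'_{\alpha,\beta}=V_{\alpha,\beta}$.

**Theorem B.** *The module $V'_{\alpha,\beta}\otimes M$ is irreducible if and only if $V$ is atypical and $\alpha+(1-p)\beta\notin\mathbb Z$.*

### Previous work

Zhang and Dong [ZD] showed that $V$ is reducible exactly when some $\gamma_p$ with $p\geq1$ vanishes. Jiang and Pei [JP] adapted to $W(2,2)$ Billig's method [B] for the Heisenberg–Virasoro algebra.

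Radobolja [R] proved Theorems A and B, except that in (c) he assumed $V/J'$ to be reducible, and in Theorem B he used the existence of $u$ as the condition. He conjectured that $h=h_{p,r}$ suffices. Jiang and Zhang [JZ] treated two central charges and studied the conjecture further; see also [AR]. Jiang, Liu, Pei and Zhao [JLPZ] prove the conjecture, using total orders on PBW monomials and linear systems for the coefficients of $u'$ and $u$. The recent paper [APRY] quotes Theorem A from [ZD, R, JLPZ]. I know of no simpler earlier proofs.

### What is new

The statements are known, and the contribution is the proof.

1. **The filtration.** Billig's idea is that positive modes resemble partial derivatives. In [B, JP, R] one counts only the $W$'s or their analogues. The resemblance then holds only for an extremal index chosen for each vector, which forces repeated case distinctions. With the degree $\#L-\#W$ it holds for all indices and all vectors (Lemma 1). The shape of $J$, its generators and both bases then follow from one statement (Proposition 2). We need no determinant formula, monomial order, bound on the $L$-degree of $u$, or rewriting procedure.

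2. **The value of $h$.** One identity (Lemma 3) gives both the necessity and the sufficiency of $h=h_{p,r}$. The finite sum in it already occurs in [R]. We derive it from the equations for the $W_n$ alone, which lets duality supply $u$ without solving a linear system.

3. **Tensor products.** Theorem B reduces to the surjectivity of $L_{-p}$ on $V'_{\alpha,\beta}$. This replaces the binomial elimination and the three separate reducibility proofs of [R]. Lemma 4 adapts the shifting technique of Chen, Guo and Zhao [CGZ], and the coinvariants we use are a coordinate-free form of their functionals $\varphi_n$.

We use only two standard facts. One is the PBW theorem. The other is that $V$ carries a symmetric bilinear form with $\langle v,v\rangle=1$, for which $L_n,W_n$ are adjoint to $L_{-n},W_{-n}$, distinct levels are orthogonal, and the radical is $J$.

## 2. Submodules degenerate to monomial ideals

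Put $\widetilde W_n=W_n-\delta_{n,0}h_W$. As operators on $V$,
$$[L_n,\widetilde W_m]=\delta_{n,-m}\gamma_n+(n-m)\widetilde W_{n+m}. \tag{2}$$

Give the vector (1) the *degree* $t-s$, and let $F_d$ be the span of the PBW vectors of degree at most $d$. Let $P=\mathbb C[x_n,y_n:n\ge1]$, where $x_n$ and $y_n$ have level $n$, $\deg x_n=1$ and $\deg y_n=-1$. The substitution $L_{-n}\mapsto x_n$, $W_{-n}\mapsto y_n$ in (1) identifies $\bigoplus_d F_d/F_{d-1}$ with $P$. The *symbol* $\sigma(w)\in P$ of $w\neq0$ is its part of highest degree.

**Lemma 1.** *For all $n$ we have $L_nF_d\subset F_{d+1}$ and $\widetilde W_nF_d\subset F_{d-1}$. For $n>0$, the operators induced on $P$ are*
$$L_{-n}\mapsto x_n,\qquad W_{-n}\mapsto y_n,\qquad L_n\mapsto\gamma_n\frac{\partial}{\partial y_n},\qquad W_n\mapsto\gamma_n\frac{\partial}{\partial x_n}.$$

*Proof.* Give every letter $L_n$ degree $1$ and every letter $\widetilde W_n$ degree $-1$. A word applied to $v$ is brought to PBW form by the commutation relations, together with the rules $L_nv=\delta_{n,0}hv$ and $\widetilde W_nv=0$ for $n\geq0$.

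No step raises the degree. Both terms of $[L_n,L_m]$, the last term of (2), and the term $hv$ lower it strictly. So a word of degree $d$ sends $v$ into $F_d$, and modulo $F_{d-1}$ those terms can be dropped.

The remaining rules say that letters of index $\ge0$ kill $v$, and that all letters commute except for $[L_n,W_{-n}]=[W_n,L_{-n}]=\gamma_n$ $(n>0)$. These rules give the stated operators. ∎

A submodule $N\subset V$ is graded by level, since it is stable under $L_0$. Let $\operatorname{gr}N\subset P$ be the span of the symbols of the nonzero elements of all the $N_k$. It is graded by both level and degree. Each $V_k$ is finite-dimensional, so
$$\dim(\operatorname{gr}N)_k=\dim N_k. \tag{3}$$
This has the following consequence.

> $(*)$ If $\operatorname{gr}N$ is spanned by monomials, the PBW vectors corresponding to the other monomials give a basis of $V/N$.

Indeed, a nonzero combination of these vectors in $V_k$ has its symbol outside $\operatorname{gr}N$. So they are independent modulo $N$, and they span by (3).

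**Proposition 2.** *Let $N\subset V$ be a submodule. If $\gamma_p=0$, then $\operatorname{gr}N$ is an ideal of $P$ generated by monomials $x_p^ay_p^b$. If $\gamma_n\neq0$ for all $n\geq1$, then $N=0$ or $N=V$.*

*Proof.* By Lemma 1, $\operatorname{gr}N$ is an ideal, and it is stable under $\partial/\partial z$ whenever $z$ is $x_n$ or $y_n$ with $\gamma_n\neq0$. Suppose $f=\sum_{j=0}^kf_jz^j\in\operatorname{gr}N$, with the $f_j$ free of $z$. Differentiating $k$ times gives $f_k\in\operatorname{gr}N$. Subtracting $f_kz^k$ and repeating gives $f_j\in\operatorname{gr}N$ for all $j$.

Apply this to each such variable in turn. If no $\gamma_n$ vanishes, $\operatorname{gr}N$ is generated by constants, and (3) finishes the proof. If $\gamma_p=0$, it is generated by its intersection with $\mathbb C[x_p,y_p]$. That intersection is spanned by monomials, because $x_p^ay_p^b$ is determined by its level $p(a+b)$ and its degree $a-b$. ∎

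## 3. Proof of Theorem A(a)

In Sections 3 and 4 we assume $\gamma_p=0$. Since $v\notin J$, Proposition 2 gives
$$J_k=0\quad(k<p),\qquad (\operatorname{gr}J)_p\subset\mathbb Cx_p+\mathbb Cy_p. \tag{4}$$

Let $Y=\sum_{n>0}W_{-n}V$. This is the span of the PBW vectors containing a factor $W$. It is stable under $\mathfrak g_-$ and under all $W_n$. Also $\widetilde W_0V\subset Y$, because $[\widetilde W_0,L_{-n}]=nW_{-n}$ for $n>0$ and $\widetilde W_0v=0$.

We have $\mathcal W\perp Y$, since $W_n\mathcal W=0$ for $n>0$. As $\gamma_p=0$, Lemma 1 shows that $L_p$ preserves each $F_d$. Hence $L_p\mathcal W_p\subset\mathbb Cv\cap F_{-1}=0$, so $\mathcal W_p\perp L_{-p}v$. The form therefore pairs
$$\mathcal W_p\quad\text{with}\quad V_p/(Y_p+\mathbb CL_{-p}v).$$
The dimension of the first space is the number of partitions of $p$, and that of the second is one less. So $\mathcal W_p$ contains a nonzero vector $u'$ of the radical $J$.

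By (4), $\mathfrak g_+u'=0$, and we can scale $u'$ so that $\sigma(u')=y_p$. Since $u'\in\mathcal W$, it follows that $\overline{u'}=W_{-p}v$ and $W_0u'=h_Wu'$. Thus $u'$ is singular, and $J'=U(\mathfrak g_-)u'\subset Y$ is a quotient of $V(h+p,h_W)$.

The ideal $\operatorname{gr}J'$ contains $y_p$, so
$$\dim V_{k-p}=\dim(y_pP)_k\le\dim J'_k\le\dim V_{k-p}.$$
Equality holds throughout. Hence $J'\cong V(h+p,h_W)$ and $\operatorname{gr}J'=(y_p)$. The basis follows from $(*)$. ∎

## 4. Proof of Theorem A(b) and (c)

Let
$$K=\{w\in V: W_nw\in J'\text{ for all }n>0\}.$$
This space is stable under $L_p$, since $[W_n,L_p]=(n-p)W_{n+p}$ for $n>0$.

**Lemma 3.** *Let $r\geq1$ and $w\in K_{rp}$, and let $\lambda$ be the coefficient of $L_{-p}^rv$ in $w$. Then*
$$w\equiv\lambda L_{-p}^rv\quad\text{and}\quad L_pw\equiv 2rp\,(h-h_{p,r})\,\lambda L_{-p}^{r-1}v\pmod Y.$$

*Proof.* Since $\gamma_p=0$, (2) gives
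$$[\widetilde W_n,L_{-p}]=(n+p)\widetilde W_{n-p}\qquad(n\in\mathbb Z). \tag{5}$$

*First congruence.* Let $n>0$. By (5), $W_nL_{-p}^rv$ is a combination of the vectors $L_{-p}^{r-j}\widetilde W_{n-jp}v$, so it lies in $Y$.

Write $w\equiv\lambda L_{-p}^rv+z\pmod Y$, where $z$ is a combination of the other PBW vectors with no factor $W$. Since $W_nw\in J'\subset Y$, we get $W_nz\in Y$ for all $n>0$.

Suppose $z\ne0$. By Lemma 1, $\gamma_n\,\partial\sigma(z)/\partial x_n$ is a homogeneous component of $W_nz\in Y$. It contains no variable $y_m$, so it is zero. Thus $\sigma(z)$ is a multiple of $x_p^r$, contrary to the choice of $z$. So $z=0$, and we can write
$$w=\lambda L_{-p}^rv+\sum_{j>0}W_{-j}w_j,\qquad w_j\in V. \tag{6}$$

*Second congruence.* Put
$$Z=\sum_{m\ge p}W_{-m}V+\sum_{m>0}W_{-m}Y.$$
This space is stable under $\mathfrak g_-$ and contains $u'$, so it contains $J'$. The basis (1) shows that if $\sum_{j>0} W_{-j}z_j\in Z$, then $z_i\in Y$ for $0<i<p$.

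Fix $0<i<p$. By (5),
$$W_{p-i}L_{-p}^rv=(2p-i)\sum_{a+b=r-1}L_{-p}^aW_{-i}L_{-p}^bv\equiv r(2p-i)W_{-i}L_{-p}^{r-1}v\pmod Z.$$
Since $W_{p-i}w\in J'\subset Z$, applying $W_{p-i}$ to (6) gives
$$\lambda r(2p-i)W_{-i}L_{-p}^{r-1}v+\sum_{j>0}W_{-j}\,W_{p-i}w_j\in Z.$$
Taking the coefficient of $W_{-i}$, we obtain
$$W_{p-i}w_i\equiv-\lambda r(2p-i)L_{-p}^{r-1}v\pmod Y. \tag{7}$$

Now apply $L_p$ to (6). By (2),
$$L_pw\equiv\lambda L_pL_{-p}^rv+\sum_{j>0}(p+j)\widetilde W_{p-j}w_j\pmod Y.$$
The terms with $j\ge p$ lie in $Y$, and the others are given by (7). Hence $L_pw$ is congruent to $\lambda L_{-p}^{r-1}v$ times
$$\sum_{k=0}^{r-1}\Big(2p(h+kp)+\frac{p^3-p}{12}c_L\Big)-r\sum_{i=1}^{p-1}(p+i)(2p-i).$$
The last sum equals $p(p-1)(13p+1)/6$, so the whole expression equals $2rp(h-h_{p,r})$. ∎

**The structure of $J$.** Suppose $J\ne J'$. By (3), $\operatorname{gr}J$ strictly contains $(y_p)$. So Proposition 2 gives
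$$\operatorname{gr}J=(y_p,\,x_p^r)\qquad\text{for some }r\ge1.$$
By $(*)$, $M$ has the basis stated in (c).

Choose $u\in J_{rp}$ with $\sigma(u)=x_p^r$. By (3), $J_k=J'_k$ for $k<rp$, and $J_{rp}=J'_{rp}\oplus\mathbb Cu$. The first fact gives $\mathfrak g_+u\subset J'$. The second gives $\widetilde W_0u\in J'$, because $\widetilde W_0$ is nilpotent on $V_{rp}$ by Lemma 1. So $u$ is subsingular.

It follows that $N=U(\mathfrak g_-)u+J'$ is a submodule of $J$. The ideal $\operatorname{gr}N$ contains $y_p$ and $x_p^r$, so $N=J$ by (3).

Finally, apply Lemma 3 to $u$, with $\lambda=1$. It gives $\overline u=L_{-p}^rv$. Since $L_pu\in J'\subset Y$, it also gives $h=h_{p,r}$.

This proves (b). As $h_{p,r}$ determines $r$, it also proves (c) whenever $J\ne J'$. The structure theorem as stated in [R] is now proved. The next paragraph proves his conjecture.

**If $h=h_{p,r}$, then $J\neq J'$.** Suppose $J=J'$. The coefficient of $L_{-p}^rv$ is a linear functional on $V_{rp}$. It vanishes on $Y_{rp}$, which contains the radical $J_{rp}$, so it equals $\langle w,\cdot\rangle$ for some $w\in V_{rp}$. Since $w\perp Y$, we have $W_nw\in J=J'$ for $n>0$, that is, $w\in K$. Lemma 3 gives $L_pw\in K\cap Y$. Applying it $r-1$ more times, with $\lambda=0$, gives $L_p^rw\in Y_0=0$. This contradicts $\langle L_p^rw,v\rangle=\langle w,L_{-p}^rv\rangle=1$. ∎

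## 5. Proof of Theorem B

The map $v_m\mapsto(m+\alpha)v_{m-1}$ induces an isomorphism $V'_{\alpha,0}\cong V'_{\alpha,1}$. The condition in Theorem B is the same for $\beta=0$ and $\beta=1$, so we may assume $\beta\ne1$. Then $A=V'_{\alpha,\beta}$ is spanned by the $v_m$, with the convention $v_0=0$ when $\alpha=\beta=0$. Put $T=A\otimes M$.

For $w=\sum_jw_j\in M$, with $w_j$ of level $j$, define
$$w[n]=\sum_jv_{n+j}\otimes w_j,\qquad Dw=\sum_j(j+\alpha+\beta)w_j.$$
Then $T=\bigoplus_{n\in\mathbb Z}T^n$, where $T^n=\{w[n]:w\in M\}$ is the $L_0$-eigenspace of eigenvalue $h-n-\alpha-\beta$. The action is
$$W_k\cdot w[n]=(W_kw)[n+k],\qquad L_k\cdot w[n]=\big((L_k-D-n-k\beta)w\big)[n+k]. \tag{8}$$

**Lemma 4.** *A nonzero submodule $N\subset T$ contains $T^n$ for all large $n$.*

*Proof.* Let $E=\{w\in M: w[n]\in N\text{ for all large }n\}$. We first show that $E\ne0$. Choose $0\ne w[n]\in N$, and choose $k_0$ larger than every level occurring in $w$.

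If $\beta=0$, then $L_k\cdot w[n]=-((D+n)w)[n+k]$ for $k\ge k_0$, so $(D+n)w\in E$. This vector is nonzero, since $n+j+\alpha\ne0$ whenever $v_{n+j}\ne0$.

If $\beta\ne0$, fix $s\geq 2k_0+2$. For $k_0\le k\le s-k_0$, the submodule $N$ contains
$$L_{s-k}L_k\cdot w[n]=\big((D+n+k+(s-k)\beta)(D+n+k\beta)w\big)[n+s].$$
The second difference of this expression in $k$ is $2\beta(1-\beta)\,w[n+s]$. So $w\in E$.

By (8), $E$ is stable under every $W_k$ and every $L_k-D$. Each vector of $M$ is killed by $L_k$ for large $k$, so $E$ is stable under $D$, and hence under every $L_k$. As $M$ is irreducible, $E=M$. In particular there is $n_0$ with $v[n]\in N$ for all $n\ge n_0$.

By (8), the set of vectors $w$ of a single level with $w[n]\in N$ for all $n\ge n_0$ is stable under $L_{-k}$ and $W_{-k}$ for $k>0$. It contains $v$, so it spans $M$. Thus $T^n\subset N$ for $n\geq n_0$. ∎

We claim that
$$T\text{ is irreducible}\iff T=\mathfrak g_-T. \tag{9}$$
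Write $T^{>n}=\bigoplus_{m>n}T^m$. If $T=\mathfrak g_-T$, then $T^n\subset\mathfrak g_-T^{>n}$ for every $n$. Lemma 4 and descending induction on $n$ then show that every nonzero submodule is $T$.

Conversely, suppose $T^n\not\subset\mathfrak g_-T$ for some $n$. By PBW, the nonzero submodule generated by $T^{>n}$ is $U(\mathfrak g_-)T^{>n}\subset T^{>n}+\mathfrak g_-T$. It does not contain $T^n$, so it is proper. This proves (9).

Regard $A$ as a right $U(\mathfrak g_-)$-module, with $a\cdot X=-Xa$ for $X\in\mathfrak g_-$. Write $M=U(\mathfrak g_-)/I$, where $I=\{X:Xv\in J\}$. Then
$$T/\mathfrak g_-T=A\otimes_{U(\mathfrak g_-)}M=A/AI.$$
Every monomial containing a factor $W$ acts on $A$ by zero.

*Suppose $V$ is not atypical.* Then $J=0$ by Proposition 2, or $J=J'\subset Y$ by Theorem A. In both cases $AI=0$, so $T$ is reducible by (9).

*Suppose $V$ is atypical.* Then $J=U(\mathfrak g_-)u+U(\mathfrak g_-)u'$, with $u'\in Y$ and $u\in L_{-p}^rv+Y$. So $AI=L_{-p}^rA$. By (9), $T$ is irreducible exactly when $L_{-p}$ is surjective on $A$. Now
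$$L_{-p}v_m=-\big(m+\alpha+(1-p)\beta\big)v_{m-p}.$$
If $\alpha+(1-p)\beta\notin\mathbb Z$, this map is surjective. Otherwise its image misses $v_{m-p}$ for $m=-\alpha-(1-p)\beta$. That vector is nonzero in $A$, since for $\alpha=\beta=0$ it is $v_{-p}$. ∎

## 6. The standing assumption is necessary

Let $c_L=c_W=h_W=0$. Then every $\gamma_n$ vanishes, and (2) shows that $Y$ is a proper submodule of $V$. Take $p=1$, so that $u'=W_{-1}v$. The space $J'_2$ is spanned by $W_{-1}^2v$ and $W_{-1}L_{-1}v$, so it does not contain $W_{-2}v\in Y$. Hence $J\neq J'$ for every $h$, and Theorem A(b) fails.

If also $h=0$, then $M$ is the trivial module. So $V'_{0,0}\otimes M\cong V'_{0,0}$ is irreducible although $\alpha+(1-p)\beta=0$, and Theorem B fails.
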